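\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sign}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Classification, uniqueness and stability of self-similar evolution in the $(D+1)$-dimensional signum-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All spherically symmetric self-similar solutions of the signum-Gordon equation are determined in every space dimension $D\geq2$. For initial data in an explicit open region the field changes its sign infinitely many times in front of the light cone, and the $n$-th zero lies at a distance of order $n^{-6/(D-1)}$ from it. For $D=3$ this proves a conjecture of Arod\'z, Karkowski and \'Swierczy\'nski. Each self-similar solution is the only weak solution with its initial data, with no symmetry assumed. It also attracts the solutions obtained by arbitrarily large localized perturbations of these data.
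\end{abstract}

\noindent PACS: 11.10.Lm, 03.50.Kk, 02.30.Jr

\section{Introduction}

A scaling symmetry singles out special solutions of a field equation, which can be computed from a problem with fewer variables. What these solutions tell us about general evolution is a separate question. If the Cauchy problem is well posed, invariant data must at least have an invariant evolution. When the nonlinear term is discontinuous the standard uniqueness theorems do not apply, and even this has to be proved.

The signum-Gordon equation is an example. In 1+1 dimensions Arod\'z, Klimas and Tyranowski \cite{AKT} found its self-similar solutions for data vanishing on a half-line, and raised the question of their stability. Arod\'z, Karkowski and \'Swierczy\'nski \cite{AKS} considered the spherically symmetric problem in 3+1 dimensions. They constructed two families of solutions, the types $I$ and $II$, from cubic polynomials in $u=t/r$. These families leave uncovered an unbounded region of initial data, which includes all small data. On numerical evidence they conjectured that this region belongs to solutions of type $III$, which consist of infinitely many polynomials of alternating sign and vanish inside the light cone. Later, Klimas and Streibel \cite{KS} obtained exact shock waves with a growing number of zeros in 2+1 and 3+1 dimensions. Those waves are discontinuous at the cone and are driven by a source located on it, so they do not solve the present problem. We know of no proof of the conjecture, and of no uniqueness or stability theorem for these self-similar solutions.

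We obtain three results, valid for all $D\geq2$. First, we classify the spherically symmetric self-similar solutions. This includes a proof of the conjecture, the exact region in which it holds, and the asymptotics of the zeros. Second, the solutions are unique among all weak solutions, so neither scale invariance nor spherical symmetry can be broken during the evolution. Third, they are asymptotically stable, with relative error $O(1/t)$ in $L^2$, under compactly supported perturbations of any size and shape.

The patching of partial solutions and the names of the types are taken from \cite{AKT,AKS}. The uniqueness proof uses the dilation multiplier of Morawetz \cite{M} and a relative energy. For smooth nonlinearities the latter is a known tool in weak--strong uniqueness, see Struwe \cite{S}. The point here is that the dilation does not move the discontinuities of the force.

Section 2 reduces the problem outside the light cone to a damped oscillator. The classification is carried out in Section 3, and uniqueness and stability are proved in Section 4. Section 5 contains remarks. Three lemmas are proved in the Appendix.

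\section{Weak solutions and the reduction to a damped oscillator}

Let $x\in\mathbb R^D$, $D\geq2$, $r=|x|$ and $\Box=\partial_t^2-\Delta$. We study the equation $\Box\varphi+\sgn\varphi=0$ with the scale invariant data
\begin{equation}\label{data}
\varphi(0,x)=a r^2,\qquad \varphi_t(0,x)=b r,\qquad a,b\in\mathbb R .
\end{equation}
By a \emph{weak solution} we mean $\varphi\in C([0,\infty);H^1_{loc})\cap C^1([0,\infty);L^2_{loc})$ such that
\begin{equation}\label{weak}
\Box\varphi+\xi=0\ \text{ in distributions},\qquad |\xi|\leq1,\quad \xi\varphi=|\varphi|\ \text{ a.e.}
\end{equation}
for some measurable $\xi$. This allows any force in $[-1,1]$ on the set $\varphi=0$, which makes the uniqueness theorem stronger. The solutions we construct satisfy \eqref{weak} with $\xi=\sgn\varphi$ and $\sgn 0=0$.

For $\Phi=r^2G(u)$, $u=t/r$, one has $\Box\Phi=-LG$, where
\[
LG=(u^2-1)G''-(D+1)uG'+2DG .
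\]
Thus we have to solve
\begin{equation}\label{G}
LG=\sgn G,\qquad G(0)=a,\quad G'(0)=b .
\end{equation}
The polynomial $g=1+Du^2$ obeys $Lg=0$.

We use the following matching rule. Suppose that $G$ is locally Lipschitz on $[0,\infty)$, that $G'$ is locally Lipschitz away from $u=1$, and that \eqref{G} holds a.e. Suppose also that for large $u$ either $G=0$ or $\pm G=1/(2D)+\alpha g$ with $\alpha\geq0$. Then $\Phi$ is a weak solution with the data \eqref{data}. Indeed,
\[
LG=((u^2-1)G')'-(D+3)uG'+2DG .
\]
The function $(u^2-1)G'$ tends to zero at $u=1$ and has a bounded derivative on both sides, so \eqref{G} holds in distributions. Near the axis $r=0$, $t>0$, the field is a polynomial solution. Finally, $\Phi$ is locally Lipschitz and its derivatives are continuous off the cone, which gives the required continuity in time.

Outside the light cone we put $u=\tanh\theta$ and $\psi(\theta)=\cosh^2\theta\;G(u)$. Then $dG/du=\psi'-2u\psi$, and \eqref{G} becomes
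\begin{equation}\label{osc}
\psi''+(D-1)\tanh\theta\;\psi'-\frac{\psi}{\psi_*}+\sgn\psi=0,\qquad \psi_*=\frac1{2(D+1)},
\end{equation}
with $\psi(0)=a$, $\psi'(0)=b$. This describes a particle moving with friction in a V-shaped well, between two barriers at $\pm\psi_*$. Its energy obeys
\begin{equation}\label{E}
E=\frac12\psi'^2+V(\psi),\quad V=|\psi|-\frac{\psi^2}{2\psi_*},\qquad E'=-(D-1)\tanh\theta\;\psi'^2 .
\end{equation}

\begin{lemma}\label{Lglobal}
Prescribe $(\psi,\psi')\neq(0,0)$ at some $\theta\geq0$. Patching with continuous $\psi$ and $\psi'$ then determines a solution of \eqref{osc} on all of $[0,\infty)$. Its zeros are simple and have no finite accumulation point.
\end{lemma}

Let $m=\cosh^{D-1}\theta$. The linear part of \eqref{osc}, $(m\psi')'=m\psi/\psi_*$, has the positive solutions
\[
P=\cosh^2\theta+D\sinh^2\theta,\qquad Q=P(\theta)\int_\theta^\infty\frac{ds}{m(s)P(s)^2},
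\]
with $m(P'Q-PQ')=1$. We have $P(0)=1$, $P'(0)=0$, $Q'(0)=-1$, and we write $q=Q(0)$. At infinity $P'/P\to2$, $Q'/Q\to-(D+1)$, and $Q=O(e^{-(D+1)\theta})$. Put
\[
\mu(\theta)=\int_\theta^\infty mQ=-\psi_*mQ',\qquad \nu(\theta)=\int_0^\theta mP=\psi_*mP' .
\]
In particular $Q'<0$, and $\mu$ decreases from $\psi_*$ to $0$.

For a solution of \eqref{osc} define $X=m(Q\psi'-Q'\psi)$ and $Y=m(P'\psi-P\psi')$. Then $\psi=XP+YQ$, $\psi'=XP'+YQ'$, and
\begin{equation}\label{XY}
X'=-mQ\sgn\psi,\quad Y'=mP\sgn\psi,\quad X(0)=\ell,\quad Y(0)=-b,
\end{equation}
where
\[
\ell=a+qb .
\]
Hence $A=\lim_{\theta\to\infty}X$ exists, $X-A=O(e^{-2\theta})$ and $Y=O(e^{(D+1)\theta})$. Therefore $\psi=AP+O(1)$ and $\psi'=AP'+O(1)$. Since $P'-2uP=2Du$, it follows that $G$ is Lipschitz on $[0,1)$ and
\begin{equation}\label{h}
h:=G(1-)=(D+1)A .
\end{equation}

\section{Self-similar solutions in the case $D\geq2$}

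Define a continuous function $\beta$ on $(-\psi_*,\psi_*)$ by the parametric formulas
\begin{equation}\label{beta}
\ell=2\mu(\theta)-\psi_*,\qquad \beta(\ell)=\mu(\theta)\frac{P(\theta)}{Q(\theta)}-\nu(\theta),\qquad\theta>0,
\end{equation}
and consider the open set
\[
\Omega=\{(a,b):\ |\ell|<\psi_*,\ -\beta(-\ell)<b<\beta(\ell)\}.
\]

\begin{theorem}\label{T1}
For every $(a,b)$ there is a weak solution $\Phi=r^2G(t/r)$ with the data \eqref{data}. For $(a,b)=(0,0)$, which lies in $\Omega$, it is $\Phi=0$. The remaining cases are as follows.

(i) If $(a,b)\notin\overline\Omega$, then $G$ has at most one zero in $[0,1)$, and $h\neq0$. For $|h|\geq1/(2D)$ the profile $G$ has no zero in $[1,\infty)$ (type $I$). For $|h|<1/(2D)$ there is $u_*>1$ such that $G\neq0$ on $[1,u_*)$ and $G=0$ on $[u_*,\infty)$ (type $II$).

(ii) If $(a,b)\in\partial\Omega$, then $G$ has at most one zero in $[0,1)$, $G=0$ for $u\geq1$, and $|G'(1-)|=1/(D+1)$.

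(iii) If $(a,b)\in\Omega\setminus\{(0,0)\}$, then $G\in C^1[0,\infty)$ and $G=0$ for $u\geq1$. In $(0,1)$ there are infinitely many zeros $u_1<u_2<\dots$, all simple (type $III$). With a constant $C_{a,b}>0$,
\begin{gather}
1-u_n\sim C_{a,b}\,n^{-6/(D-1)},\qquad |G'(u_n)|\sim\frac{3}{2(D-1)n},\label{law1}\\
\max_{[u_n,u_{n+1}]}|G|\sim\frac{9(1-u_n)}{4(D-1)^2n^2}\qquad(n\to\infty).\label{law2}
\end{gather}
\end{theorem}

The proof occupies the rest of this Section. Theorem \ref{T2} will show that there are no other solutions with these data.

\subsection{Solutions of types $I$ and $II$}

Lemma \ref{Lglobal} provides $G$ on $[0,1)$. We now continue it into the cone when $h\neq0$. By the symmetry $\varphi\to-\varphi$ we may take $h>0$.

If $h\geq1/(2D)$, we put
\[
G=\frac1{2D}+\frac{h-1/(2D)}{D+1}\,g(u)\qquad\text{for }u\geq1 .
\]
This function is positive and satisfies the matching rule.

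Let $0<h<1/(2D)$. For $u\geq1$ the equation $L\hat g=0$ has the solution
\[
\hat g=g(u)\int_1^u\frac{W(s)}{g(s)^2}\,ds,\qquad W=(u^2-1)^{(D+1)/2}=g\hat g'-g'\hat g .
\]
For any $u_*>1$ the function
\begin{equation}\label{Gd}
G_d(u)=\frac1{2D}\left[1+\frac{g'(u_*)\hat g(u)-\hat g'(u_*)g(u)}{W(u_*)}\right]
\end{equation}
belongs to $C^1[1,u_*]$, solves $LG_d=1$, and has a double zero at $u_*$. Moreover,
\[
\left(\frac{g^2(G_d/g)'}{W}\right)'=\frac{g}{(u^2-1)W}>0 .
\]
So $G_d/g$ is strictly decreasing, and $G_d>0$ on $[1,u_*)$. The condition $G_d(1)=h$ reads
\begin{equation}\label{ustar}
\frac{\hat g'(u_*)}{W(u_*)}=\frac{1-2Dh}{D+1}.
\end{equation}
The function $\hat g'/W=1/g+(g'/W)\int_1^uW/g^2$ has the negative derivative $-2D\hat g/((u^2-1)W)$. It tends to $1/(D+1)$ as $u\to1$, and it is $O(u^{-2}\log u)$ at infinity. Hence \eqref{ustar} has exactly one root. We take $G=G_d$ on $[1,u_*]$ and $G=0$ afterwards, and the matching rule applies again.

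\subsection{Solutions of type $III$}

If $h=0$, we put $G=0$ for $u\geq1$. The matching rule is satisfied because $G$ is Lipschitz on $[0,1)$. This completes the proof of existence for all $(a,b)$. The form of the solution outside the cone is governed by the following fact.

\begin{lemma}\label{Losc}
If a solution from Lemma \ref{Lglobal} has two zeros in $[0,\infty)$, then it has infinitely many, and $(\psi,\psi')\to(0,0)$. Let $\theta_1<\theta_2<\dots$ be its positive zeros and $v_n=|\psi'(\theta_n)|$. Then $\theta_{n+1}-\theta_n\to0$, and for some $J\in(0,\infty)$
\[
v_n\sim\frac3{2(D-1)n},\qquad v_n^3\,m(\theta_n)\to J,\qquad \max_{[\theta_n,\theta_{n+1}]}|\psi|\sim\frac{v_n^2}2 .
\]
\end{lemma}

For such a solution $G=(1-u^2)\psi$ and $G'=\psi'-2u\psi$ both tend to zero as $u\to1$. Thus $h=0$ and $G\in C^1[0,\infty)$. With $u_n=\tanh\theta_n$ we have $|G'(u_n)|=v_n$ and $m(\theta_n)=(1-u_n^2)^{-(D-1)/2}$. Consequently
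\[
1-u_n\sim\tfrac12\,(v_n^3/J)^{2/(D-1)},\qquad \max_{[u_n,u_{n+1}]}|G|\sim(1-u_n)\,v_n^2,
\]
which gives \eqref{law1} and \eqref{law2}.

\subsection{The map of the solutions}

It remains to find the data for which $\psi$ has finitely many zeros, hence at most one. Suppose that $\psi$ is eventually positive. For large $\theta$ it equals $\psi_*+AP+BQ$, where $A\geq0$ and $B$ is a constant.

If $\psi$ has no positive zero, then \eqref{XY} gives
\begin{equation}\label{line}
\ell=A+\psi_*,\qquad a\geq0 .
\end{equation}
If it has a zero $\theta_0>0$, then \eqref{XY} gives $X(\theta_0)=A+\mu(\theta_0)$ and $Y(\theta_0)=-b-\nu(\theta_0)$. Integrating $X'$ over $(0,\theta_0)$ and using $\psi(\theta_0)=0$, we get
\begin{equation}\label{arc}
\ell=A+2\mu(\theta_0)-\psi_*,\qquad b=(A+\mu(\theta_0))\frac{P(\theta_0)}{Q(\theta_0)}-\nu(\theta_0).
\end{equation}
Let $\Gamma_A$ be the union of the half-line \eqref{line} and the arc \eqref{arc}, $\theta_0>0$.

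Conversely, every point of $\Gamma_A$, $A\geq0$, gives an eventually positive solution with this value of $A$. On the half-line the function $\psi=\psi_*+AP-bQ$ has the prescribed data. It is positive if $b\leq0$, and it increases from $a\geq0$ if $b>0$. For the arc, choose $B<0$ so that $\psi_*+AP+BQ$ vanishes at $\theta_0$. This function is increasing, hence positive after $\theta_0$. Continue it backwards by Lemma \ref{Lglobal}. By Lemma \ref{Losc} no second zero can appear, so its data are given by \eqref{arc}.

We now compute the union of all $\Gamma_A$ on a line $\ell=\text{const}$. It is empty if $\ell\leq-\psi_*$. For $\ell>-\psi_*$, eliminating $A=\ell+\psi_*-2\mu(\theta_0)$ from \eqref{arc} gives
\[
b=(\ell+\psi_*-\mu)\frac PQ-\nu,\qquad \frac{db}{d\theta_0}=\frac{\ell+\psi_*-\mu}{mQ^2}=\frac{A+\mu}{mQ^2}>0 .
\]
The derivative tends to infinity with $\theta_0$, and so does $b$. If $|\ell|<\psi_*$, the condition $A\geq0$ therefore yields exactly the half-line $b\geq\beta(\ell)$. If $\ell\geq\psi_*$, all $\theta_0>0$ are allowed and $b$ runs over $(\ell/q,\infty)$. This is the part $a<0$ of the line, and the rest of it is covered by \eqref{line}.

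Thus the eventually positive solutions correspond exactly to the set
\[
\{\ell\geq\psi_*\}\cup\{|\ell|<\psi_*,\ b\geq\beta(\ell)\},
\]
and the eventually negative ones to its reflection in the origin. The two sets are disjoint and do not contain the origin. Their joint complement is $\Omega$, so all nonzero data in $\Omega$ give infinitely many zeros. This proves (iii).

As $\ell\to\psi_*$ we have $\beta\to\psi_*/q$. As $\ell\to-\psi_*$ we have $\theta\to\infty$ in \eqref{beta}, and
\[
\beta=-\psi_*mP\left(\frac{Q'}Q+\frac{P'}P\right)\sim(D-1)\psi_*mP\to\infty .
\]
Hence $\Omega$ is unbounded and $\partial\Omega=\Gamma_0\cup(-\Gamma_0)$. On $\Gamma_0$ we have $h=0$ and $(\psi,\psi')\to(\psi_*,0)$, so $G'(1-)=-2\psi_*$. This is (ii). The remaining data lie on $\pm\Gamma_A$ with $A>0$, and (i) follows from \eqref{h} and Section 3.1. The types $I$ and $II$ are separated by the curves $\pm\Gamma_A$ with $A=1/(2D(D+1))$. Theorem \ref{T1} is proved.

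\section{Uniqueness and stability without symmetry}

From now on $\Phi$ is the solution from Theorem \ref{T1}. We write $\partial w=(w_t,\nabla w)$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^D)$.

\begin{theorem}\label{T2}
For every $(a,b)$, the field $\Phi$ is the only weak solution with the data \eqref{data}.
\end{theorem}

\begin{theorem}\label{T3}
(i) Let $\varphi$ be any weak solution whose data coincide with \eqref{data} for $r>R$. Then $\varphi=\Phi$ for $r>t+R$, and for $t\geq1$
\begin{equation}\label{rate}
\|(\varphi-\Phi)(t)\|\leq Ct^{(D+2)/2},\qquad \|\partial(\varphi-\Phi)(t)\|\leq Ct^{(D+1)/2},
\end{equation}
where $C$ does not depend on $t$.

(ii) Let $\varphi_j$ be weak solutions whose data converge to \eqref{data} in $H^1_{loc}\times L^2_{loc}$. Then $(\varphi_j,\partial_t\varphi_j)\to(\Phi,\Phi_t)$ in this space, uniformly on bounded time intervals.
\end{theorem}

For $\Phi\neq0$, the $L^2$ norms of $\Phi(t)$ and $\partial\Phi(t)$ on the ball $r<2t$ are positive multiples of $t^{(D+4)/2}$ and $t^{(D+2)/2}$. The relative errors in \eqref{rate} are therefore $O(t^{-1})$ and $O(t^{-1/2})$.

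\subsection{The region outside the light cone}

Let $\varphi$ be a weak solution, and put
\[
\Xi=\sgn\Phi,\qquad w=\varphi-\Phi,\qquad f=\Xi-\xi,\qquad e=\tfrac12|\partial w|^2 .
\]
Then $\Box w=f$ and $|f|\leq2$. We use standard facts about the linear wave equation, see e.g.\ \cite{SS}. For a bounded source and data in $H^1_{loc}\times L^2_{loc}$ there is exactly one distributional solution. It has the continuity in time required in Section 2, and
\begin{equation}\label{local}
\partial_te-\operatorname{div}(w_t\nabla w)=fw_t .
\end{equation}
In consequence, for $\Sigma_t=\{|x-x_0|<\rho-t\}$ or $\Sigma_t=\{r>t-\rho\}$,
\begin{equation}\label{energy}
\|\partial w(t)\|_{L^2(\Sigma_t)}\leq\|\partial w(s)\|_{L^2(\Sigma_s)}+\int_s^t\|f(\tau)\|_{L^2(\Sigma_\tau)}\,d\tau .
\end{equation}
We also use $\xi\,\partial\varphi=\partial|\varphi|$, which holds because $\partial\varphi=0$ a.e.\ on the set $\varphi=0$.

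Finite speed of propagation for the difference $w$ does not follow from \eqref{energy} alone, since $f$ is not bounded by a multiple of $|w|$. It holds outside the cone because the zeros of a nontrivial $\Phi$ there are simple and form spacelike surfaces.

\begin{lemma}\label{Lext}
If the data of $\varphi$ coincide with \eqref{data} for $r>R\geq0$, then $w=0$ for $r>t+R$.
\end{lemma}

\subsection{The dilation inequality and uniqueness}

Under the assumption of Lemma \ref{Lext}, both $w$ and $f$ are supported in $r\leq t+R$. Define the relative potential
\[
U=|\varphi|-\Xi\varphi=|\varphi|-|\Phi|-\Xi w,\qquad 0\leq U\leq2|w| .
\]
With $d=(D-1)/2$, $\kappa=d+2=(D+3)/2$ and $Z=x\cdot\nabla w+d\,w$, put
\[
H(t)=\int\left(te+w_tZ+tU\right)dx .
\]
We claim that
\begin{equation}\label{dil}
H'(t)\leq\kappa\int U\,dx .
\end{equation}

Let $S=t\partial_t+x\cdot\nabla$. For the linear part we have the dilation identity
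\begin{equation}\label{mor}
\frac d{dt}\int(te+w_tZ)\,dx=\int f\,(Sw+d\,w)\,dx .
\end{equation}
It follows by integration by parts: the coefficients of $\int w_t^2$ and $\int|\nabla w|^2$ are $\frac12-\frac D2+d$ and $\frac12+\frac D2-1-d$, and both vanish. Mollification in $x$ extends it to our regularity class.

Since $S\Phi=2\Phi$, we have $Sw+d\,w=(S-2)\varphi+\kappa w$. In the coordinates $(\log t,\,x/t)$ the operator $S$ is the derivative in the first variable, and $\Xi$ does not depend on that variable. Hence $S(\Xi\varphi)=\Xi S\varphi$ in distributions, in spite of the jumps of $\Xi$. Together with $\xi S\varphi=S|\varphi|$ this gives
\[
-f\,(S-2)\varphi=(S-2)U,\qquad \int(S-2)U\,dx=\frac d{dt}\int tU\,dx-(D+3)\int U\,dx .
\]
Furthermore,
\[
-fw=(\xi-\Xi)(\varphi-\Phi)=U+\left(|\Phi|-\xi\Phi\right)\geq U .
\]
Inserting these relations into \eqref{mor}, we see that $H$ is locally absolutely continuous for $t>0$, and
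\[
H'=(D+3)\int U\,dx+\kappa\int fw\,dx\leq(D+3-\kappa)\int U\,dx .
\]
This is \eqref{dil}.

Next we bound $H$ from below. Integration by parts gives
\[
\int Z^2dx=\int(x\cdot\nabla w)^2dx-\frac{D^2-1}4\int w^2dx .
\]
Completing the square in $w_t$ and using $|x\cdot\nabla w|\leq r|\nabla w|$, we obtain
\begin{equation}\label{coerc}
2tH\geq\int\Big[(tw_t+Z)^2+(t^2-r^2)|\nabla w|^2+\frac{D^2-1}4w^2+2t^2U\Big]dx .
\end{equation}

\medskip\noindent\textbf{Proof of Theorem \ref{T2}.} Here $R=0$, so all terms in \eqref{coerc} are non-negative. In particular $\int U\,dx\leq H/t$, and by \eqref{dil} the function $t^{-\kappa}H\geq0$ is non-increasing.

On the other hand, $\|f(t)\|\leq Ct^{D/2}$ and the data of $w$ vanish. By \eqref{energy}, $\|\partial w\|\leq Ct^{D/2+1}$. Hence $\|w\|\leq Ct^{D/2+2}$ and $\int U\,dx\leq Ct^{D+2}$. It follows that $H\leq Ct^{D+3}$, so $t^{-\kappa}H\to0$ as $t\to0$. Therefore $H\equiv0$, and \eqref{coerc} gives $w=0$. \hfill$\square$

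\subsection{Perturbations of the initial data}

\noindent\textbf{Proof of Theorem \ref{T3}(i).} The first assertion is Lemma \ref{Lext}. Let $t\geq1$. The shell $t-1<r<t+R$ has volume $O(t^{D-1})$, so \eqref{energy} with $\Sigma_t=\{r>t-1\}$ and $s=1$ gives
\begin{equation}\label{shell}
\int_{r>t-1}|\partial w|^2dx\leq Ct^{D+1}.
\end{equation}
On the support of $w$ we have $r^2-t^2\leq R(2t+R)$. The negative part of the second term in \eqref{coerc} is thus $O(t^{D+2})$, and
\begin{multline}\label{coerc2}
\int\Big[(tw_t+Z)^2+(t^2-r^2)_+|\nabla w|^2+\frac{D^2-1}4w^2+2t^2U\Big]dx\\ \leq2tH+Ct^{D+2}.
\end{multline}
With \eqref{dil} this yields $H'\leq\kappa H/t+Ct^D$. Since $\kappa<D+1$, integration gives $H\leq Ct^{D+1}$. The left side of \eqref{coerc2} is therefore $O(t^{D+2})$, which contains the first bound in \eqref{rate}.

For $r\leq t-1$ we have $t^2-r^2\geq t$. Hence \eqref{coerc2} and \eqref{shell} give $\|\nabla w\|^2\leq Ct^{D+1}$. Finally,
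\[
t\|w_t\|\leq\|tw_t+Z\|+(t+R)\|\nabla w\|+d\,\|w\|\leq Ct^{(D+3)/2},
\]
which completes the second bound. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{T3}(ii).} By \eqref{energy} the local energy norms of $\varphi_j$ are bounded on bounded time intervals. By the Rellich and Arzel\`a--Ascoli theorems, every subsequence has a further subsequence along which $\varphi_j\to\varphi$ in $L^2_{loc}$, locally uniformly in $t$. We may also assume that $\partial\varphi_j\rightharpoonup\partial\varphi$ in $L^2_{loc}$ of space-time, and that $\xi_j\to\xi$ weakly$^*$ in $L^\infty$.

The relations \eqref{weak} and the initial conditions pass to the limit, and the linear theory gives $\varphi$ the required continuity in time. By Theorem \ref{T2}, $\varphi=\Phi$, and hence $\xi=\Xi$. So these convergences hold for the whole sequence.

Put $w_j=\varphi_j-\Phi$ and $f_j=\Xi-\xi_j$. Then
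\[
f_j\,\partial_tw_j=\Xi\,\partial_t\varphi_j+\xi_j\Phi_t-\partial_t|\varphi_j|-\partial_t|\Phi|\rightharpoonup0,
\]
because each of the four terms converges weakly to $\partial_t|\Phi|$. By \eqref{local},
\[
\int_{r<\rho-t}|\partial w_j(t)|^2dx\leq\int_{r<\rho}|\partial w_j(0)|^2dx+2\int_0^t\!\!\int_{r<\rho-s}f_j\,\partial_tw_j\,dx\,ds .
\]
The last term tends to zero for each $t\leq\rho$. It is Lipschitz in $t$ uniformly in $j$, so it tends to zero uniformly. As $\rho$ is arbitrary, the claim follows. \hfill$\square$

\section{Discussion}

\noindent 1. For $D=3$ the partial solutions are the cubic polynomials of \cite{AKS}, so Theorem \ref{T1}(iii) is the statement conjectured there. In this case $\psi_*=1/8$, $Q=(1-u)^2/(3(1+u))$ and $\ell=a+b/3$. Formula \eqref{beta} becomes
\[
\beta(\ell)=\frac1{2s^2}+\frac{3s-4}{8(2-s)^2},\qquad s=\sqrt{\frac8{24\ell+5}},
\]
which is the lower edge of the region $IIb$ in \cite{AKS}. The zeros obey $1-u_n\sim C_{a,b}n^{-3}$, and the heights of the arches are asymptotic to $\frac9{16}C_{a,b}n^{-5}$. The conjectured picture holds exactly for the nonzero data in the open region $\Omega$. On its boundary the field also vanishes inside the cone, but it has at most two polynomial pieces outside.

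\medskip\noindent 2. In 1+1 dimensions the zeros of the type $III$ solutions approach the cone geometrically, and $G'$ does not tend to zero there \cite{AKT}. Equation \eqref{osc} explains the difference. The friction is proportional to $D-1$, and in a V-shaped well the period shrinks together with the amplitude. For $D\geq2$ the oscillations therefore become weaker and faster, which produces the power law. The leading term of $|G'(u_n)|$ in \eqref{law1} does not depend on the initial data.

\medskip\noindent 3. Theorem \ref{T3}(ii) applies to the rescaled fields $\varphi_\lambda=\lambda^{-2}\varphi(\lambda t,\lambda x)$. If their data converge to \eqref{data} as $\lambda\to\infty$, then $\Phi$ describes the late time behavior of $\varphi$, even when the perturbation has unbounded support. If they converge as $\lambda\to0$, then $\Phi$ describes the early evolution near the origin.

\medskip\noindent 4. We do not claim uniqueness for general initial data. Theorem \ref{T3} does not need it, since it holds for every weak solution. Section 4.2 uses only the homogeneity of $\Phi$ and of its force. Hence any self-similar weak solution, spherically symmetric or not, is determined among all weak solutions by its values outside the cone. We have not settled uniqueness outside the cone for non-symmetric data, nor the optimality of the exponents in \eqref{rate}.

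\section{Appendix. The proofs of the Lemmas}

\noindent\textbf{Lemma \ref{Lglobal}.} On an interval of constant sign, \eqref{osc} is a linear equation. At a simple zero the sign of the next piece is fixed by $\psi'$. So the patching proceeds uniquely, in either direction, as long as the zeros are simple and do not accumulate.

Fix a bounded interval of $\theta$. On the part of it reached by the patching, $\psi$, $\psi'$ and $\psi''$ are bounded, because $\psi$ solves a linear equation with a bounded source. The function $N=\frac12\psi'^2+|\psi|$ satisfies
\[
|N'|=\left|-(D-1)\tanh\theta\;\psi'^2+\psi\psi'/\psi_*\right|\leq CN .
\]
Hence $N$ stays bounded away from zero, and so does $|\psi'|=\sqrt{2N}$ at the zeros. Between two zeros $\psi'$ vanishes, and $\psi''$ is bounded, so their distance is bounded from below. Finitely many pieces therefore cover the interval. \hfill$\square$

\medskip\noindent\textbf{Lemma \ref{Losc}.} 1. Between two consecutive zeros $|\psi|$ attains a maximum $M$. Say $\psi>0$ there. At the maximum $\psi''\leq0$, so \eqref{osc} gives $M\leq\psi_*$. Equality would force $\psi\equiv\psi_*$ on this piece, so $M<\psi_*$. At that point $E=V(M)$. The energy does not increase, and $V$ is strictly increasing on $[0,\psi_*]$. Hence $|\psi|\leq M$ for all later $\theta$.

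If $\psi$ had a constant sign eventually, then $\pm\psi=\psi_*+AP+BQ$ for large $\theta$, with some constants $A,B$. Boundedness would give $A=0$ and $|\psi|\to\psi_*$, a contradiction. So there are infinitely many zeros, and $\theta_n\to\infty$.

\medskip\noindent 2. The sequence $v_n^2=2E(\theta_n)$ decreases. Since $V(\psi)\geq|\psi|/2$ for $|\psi|\leq\psi_*$, for $n\geq2$ we have
\begin{equation}\label{small}
|\psi'|\leq v_n,\qquad |\psi|\leq v_n^2\qquad\text{for }\theta\geq\theta_n .
\end{equation}
In particular $\psi''$ is bounded. Suppose that $v_n\geq v>0$ for all $n$. Then $|\psi'|\geq v/2$ on an interval of fixed length at the beginning of each arch. By \eqref{E} the energy would lose a fixed amount on each arch, although $E\geq0$. Hence $v_n\to0$, and $(\psi,\psi')\to(0,0)$.

\medskip\noindent 3. Consider the arch $[\theta_n,\theta_{n+1}]$ for large $n$, say with $\psi>0$. By \eqref{osc} and \eqref{small}, $\psi''=-1+O(v_n)$ on it. With $s=\theta-\theta_n$ we get
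\[
\psi'=v_n-s\,(1+O(v_n)),\qquad \psi=v_ns-\tfrac12s^2(1+O(v_n)).
\]
It follows that $\max|\psi|\sim v_n^2/2$, and
\[
\theta_{n+1}-\theta_n=2v_n+O(v_n^2),\qquad \int_{\theta_n}^{\theta_{n+1}}\psi'^2d\theta=\tfrac23v_n^3+O(v_n^4).
\]
Put $k_n=(D-1)\tanh\theta_n$. On the arch the friction coefficient equals $k_n+O(v_n)$. So \eqref{E} gives $v_{n+1}^2=v_n^2-\frac43k_nv_n^3+O(v_n^4)$, that is,
\begin{equation}\label{rec}
\frac{v_{n+1}}{v_n}=1-\frac23k_nv_n+O(v_n^2).
\end{equation}
Therefore $1/v_{n+1}-1/v_n\to\frac23(D-1)$, which is the asserted asymptotics of $v_n$.

\medskip\noindent 4. Since $(\log m)'=(D-1)\tanh\theta$, we have
\[
\log m(\theta_{n+1})-\log m(\theta_n)=2k_nv_n+O(v_n^2).
\]
By \eqref{rec}, the increments of $\log(v_n^3m(\theta_n))$ are then $O(v_n^2)=O(n^{-2})$. They are summable, so $v_n^3m(\theta_n)$ has a finite positive limit. \hfill$\square$

\medskip\noindent\textbf{Lemma \ref{Lext}.} 1. The region $r>t+R$ is covered by the compact backward cones
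\[
K=\{0\leq t\leq t_0-|x-x_0|\},\qquad |x_0|>t_0+R .
\]
On the base of $K$ the data of $w$ vanish. We show that $w=0$ in $K$.

If $\Phi=0$, then $fw_t=-\partial_t|w|$. By \eqref{local} the integral of $e+|w|$ over a section of $K$ does not increase with time, so it vanishes. We may thus assume $(a,b)\neq(0,0)$.

\medskip\noindent 2. Let $\bar u$ be the supremum of those $s\in[0,1]$ for which $w=0$ a.e.\ in $K\cap\{u<s\}$. Suppose that $\bar u<\max_Ku$; this maximum is smaller than $1$. Put $K_\delta=K\cap\{\bar u<u<\bar u+\delta\}$.

By Lemma \ref{Lglobal}, $\bar u$ is at worst a simple zero of $G$. Also $r$ is bounded away from zero on $K$. Hence there is $c>0$ such that $|\Phi|\geq c\,(t-\bar ur)$ on $K_\delta$ for all small $\delta$. Wherever $f\neq0$ in $K_\delta$ we have $\varphi\Phi\leq0$, and so $|w|\geq|\Phi|$. Therefore
\[
|f|\leq\frac{2|w|}{c\,(t-\bar ur)}\qquad\text{on }K_\delta .
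\]
For fixed $x$, a nonempty section of $K_\delta$ is a time interval beginning at $t=\bar ur$, where $w$ vanishes. Hardy's inequality $\int_0^T(y/s)^2ds\leq4\int_0^Ty'^2ds$, valid for $y(0)=0$, now gives
\begin{equation}\label{hardy}
\|f\|_{L^2(K_\delta)}\leq\frac4c\,\|w_t\|_{L^2(K_\delta)} .
\end{equation}

\medskip\noindent 3. We test \eqref{local} with the Lipschitz function
\[
\eta=(\bar u+\delta-u)_+\,\chi,\qquad \chi=\min\{1,(t_0-t-|x-x_0|)_+/\varepsilon\}.
\]
There is no contribution from $t=0$, so
\[
\iint\left(-\eta_te+w_t\nabla w\cdot\nabla\eta\right)=\iint\eta fw_t .
\]
We have $|w_t\nabla w|\leq e$ and $-\chi_t\geq|\nabla\chi|$. On $K$ we also have $u_t-|\nabla u|=(1-u)/r\geq c_1>0$. The integrands vanish for $u<\bar u$. Letting $\varepsilon\to0$ and using \eqref{hardy}, we obtain
\[
c_1\iint_{K_\delta}e\leq\delta\iint_{K_\delta}|fw_t|\leq\frac{8\delta}c\iint_{K_\delta}e .
\]
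For small $\delta$ this forces $\partial w=0$, and hence $w=0$, in $K_\delta$. That contradicts the definition of $\bar u$. \hfill$\square$

\end{document}
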